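# Outage-Optimal Inputs of Rayleigh Product and Multiple-Scattering Channels: a Log-Concavity Approach

Claude

*Autonomous unpublished manuscript*

**Abstract**—The outage capacity of a MIMO channel is defined through an optimization over the input covariance. Analyses of product channels usually bypass this optimization and assume equal power. This paper solves it in the low-outage regime for channels with any fixed number of scattering layers and well-conditioned receive and scatterer correlations. The isotropic input is proved to be the unique optimizer below an outage level that does not depend on the numbers of antennas and scatterers, the signal-to-noise ratio, or the rate. For proportionally large dimensions and non-vanishing signal-to-noise ratio, it is optimal at every level bounded away from one. A restriction on the correlation is necessary: without it, switching antennas off can help at arbitrarily small outage probability.

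## I. Introduction

A Multi-Input Multi-Output (MIMO) link in a poorly scattering environment is described by a product of independent Gaussian matrices, separated by correlation matrices [2], [3]. When the fading is slow and unknown to the transmitter, the relevant limit is the outage capacity. Evaluating it requires two things: the distribution of the mutual information, and the input covariance that minimizes the outage probability.

The first question has been studied in depth. Zheng *et al.* [4] obtained a central limit theorem for the Rayleigh product channel, and Zhang and Song [5] treated correlated double scattering. Ergodic rates are given in [6] and high Signal-to-Noise-Ratio (SNR) asymptotics in [7], [8].

Much less is known about the second question. In [4], equal power is taken to be optimal on the basis of [1], but the theorem in [1] concerns ergodic capacity. For outage, Telatar only conjectured that equal power over a subset of the antennas is optimal. Abbe, Huang and Telatar [9] proved this for the Rayleigh channel with one receive antenna. Li, Yan and Gu [10] gave a $2\times2$ counterexample at outage probability about $0.9$, and asked whether the conjecture holds at small outage. Levin and Loyka [11] established it for multi-keyhole channels within a large-system Gaussian approximation. Such an approximation cannot identify the optimizer of a finite system, because nearby covariances differ by less than its error.

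We prove exact optimality of the isotropic input for multiple-scattering channels of every size and at every SNR, below a uniform outage level. The difficulty particular to products is that, given the other layers, the outage probability of the first layer can be close to one. A single-layer statement therefore cannot be averaged over the other layers. Instead, we represent any non-isotropic input as a mean-one random perturbation of the isotropic channel, and use log-concavity to show that this perturbation increases the lower tail. In the asymptotic regime of [4], the result holds at all outage levels bounded away from one. We also show that it fails for unrestricted correlation. Our constants are not explicit.

Section II describes the model and Section III states the results. Section IV derives the basic comparison inequality, which Section V turns into a proof of optimality. Section VI concludes. The technical proofs are collected in the Appendices.

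*Notations.* Matrices are bold, $(\cdot)^\dagger$ is the conjugate transpose, and $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Frobenius norms. $\Gamma_j$ is a Gamma variable of shape $j$ and unit scale. We put $\chi(x)=x-\log(1+x)$, so that $\chi(x)\ge\frac14\min(x^2,|x|)$. Positive constants $c,C$ may change from line to line. They depend only on the number of layers $L$, the correlation bound $\kappa$, and the parameters $b,\delta,m_0$ of the statement being proved.

## II. Multiple-Scattering MIMO Channels

### A. Channel Model

Let $T=N_0\ge2$ and $R=N_L$ be the numbers of transmit and receive antennas, and let $N_1,\dots,N_{L-1}$ be the sizes of the scatterer clusters. The channel is

$$\mathbf H=\mathbf\Sigma_L^{1/2}\mathbf G_L\cdots\mathbf\Sigma_1^{1/2}\mathbf G_1. \tag{1}$$

The $\mathbf G_l$ are independent $N_l\times N_{l-1}$ matrices with i.i.d. $\mathcal{CN}(0,1/N_l)$ entries. Each $\mathbf\Sigma_l$ is deterministic and positive definite, with trace $N_l$ and condition number at most $\kappa$. The case $L=2$ is the double-scattering channel [2] with uncorrelated transmit antennas. The case $L=2$, $\kappa=1$ is the Rayleigh product channel of [4].

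Let $k=\min_lN_l$, and let $m_1\le\dots\le m_L$ be the dimensions that remain after deleting one copy of $k$. Put

$$m=m_1,\qquad n=km,\qquad \sigma=n^{-1/2}.$$

Note that $m\le T$ whenever $T>k$.

### B. Signal Model and Outage Capacity

The channel is quasi-static and known only to the receiver, and the noise is white with unit variance. For an input covariance $\mathbf Q$ and a rate $r>0$, define

$$P_{\rm out}(\mathbf Q,r)=\Pr\{\log\det(\mathbf I+\mathbf H\mathbf Q\mathbf H^\dagger)<r\}.$$

Let $P^*(r)$ be its minimum over $\mathbf Q\succeq0$ with $\operatorname{Tr}\mathbf Q\le T\gamma$. The outage capacity is $C_\epsilon=\sup\{r:P^*(r)\le\epsilon\}$.

## III. Optimal Input Covariance

**Proposition 1.** *For every $L$ and $\kappa$ there is $\epsilon_0>0$ with the following property. For all dimensions $N_0,\dots,N_L$, all $\gamma>0$, and all rates with $P^*(r)<\epsilon_0$, the matrix $\gamma\mathbf I$ is the unique minimizer of $P_{\rm out}(\cdot,r)$.*

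**Proposition 2.** *For every $L,\kappa$, $b\ge1$ and $\delta\in(0,1)$ there is $k_0$ with the following property. If $k\ge k_0$, $m\le bk$ and $\gamma\ge1/b$, then $\gamma\mathbf I$ is the unique minimizer at every rate with $P^*(r)<1-\delta$.*

*Proof:* Both propositions are proved in Section V. ∎

**Corollary 1.** *$C_\epsilon$ equals the $\epsilon$-quantile of $\log\det(\mathbf I+\gamma\mathbf H\mathbf H^\dagger)$ whenever $\epsilon<\epsilon_0$. For any fixed $\epsilon\in(0,1)$ and $\gamma>0$, the same holds for all sufficiently large systems with proportional dimensions.*

Hence the Gaussian approximations of [4], [5] describe the true outage capacity of (1). The next result shows that $\epsilon_0$ must depend on $\kappa$, even for a single keyhole.

**Proposition 3.** *For every $\epsilon>0$ there are a channel (1) with $L=2$, $N_1=1$ and a rate $r$ such that $P_{\rm out}(\gamma\mathbf I,r)<\epsilon$, while equal power on a proper subset of the antennas has strictly smaller outage probability.*

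*Proof:* Take $\mathbf\Sigma_2$ proportional to $\operatorname{diag}(R/4,1,\dots,1)$. Fix $x>1$ with $1-e^{4-4x}<\epsilon$. For a suitable rate, spreading the power over $j$ antennas gives the outage event

$$\{(\Gamma_1/4+\Gamma_{R-1}/R)\,\Gamma_j/j<x\}$$

with independent Gamma variables. As $R\to\infty$, its probability tends to $\mathbb E\varphi(\Gamma_j/j)$, where $\varphi(t)=(1-e^{4-4x/t})_+$. This function is bounded and smooth near $1$, with $\varphi''(1)=-8x(2x-1)e^{4-4x}<0$. Therefore

$$\mathbb E\varphi(\Gamma_j/j)=\varphi(1)+\varphi''(1)/(2j)+o(1/j).$$

Fix $j$ for which this is below $\varphi(1)$. The isotropic outage probability tends to $\varphi(1)<\epsilon$ as $T,R\to\infty$, so large $T$ and $R$ give the example. ∎

## IV. Comparison with the Isotropic Input

An admissible $\mathbf Q\ne\gamma\mathbf I$ is dominated by a non-scalar matrix of trace $T\gamma$. We may therefore assume

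$$\mathbf Q=\gamma(\mathbf I+\mathbf X),\qquad \operatorname{Tr}\mathbf X=0,\qquad \beta:=\frac{\|\mathbf X\|_2^2}{T^2-1}\in(0,1].$$

Write $F_Q=P_{\rm out}(\mathbf Q,r)$ and $F=P_{\rm out}(\gamma\mathbf I,r)$. The goal is to show $F_Q>F$.

### A. Reduction to the Bottleneck Dimension

For independent $k\times k$ matrices $\mathbf A,\mathbf B\succeq0$, let $\mathbf A\boxtimes\mathbf B$ be the unitarily invariant matrix with the spectrum of $\mathbf A\mathbf V\mathbf B\mathbf V^\dagger$, where $\mathbf V$ is Haar unitary. This operation is commutative and associative in law (cf. [12]).

**Lemma 1.** *In law, $\mathbf H^\dagger\mathbf H=(T/k)\,\mathbf U\operatorname{diag}(\lambda,0)\mathbf U^\dagger$. Here $\mathbf U$ is Haar unitary and independent of the spectrum $\lambda_1\ge\dots\ge\lambda_k$ of*

$$\mathbf M=\mathbf\Sigma_*\boxtimes\mathbf A_1\boxtimes\dots\boxtimes\mathbf A_L=\mathbf B\boxtimes\mathbf W_1\boxtimes\dots\boxtimes\mathbf W_L .$$

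*The factors are $\mathbf A_l=\tilde{\mathbf G}_l^\dagger\tilde{\mathbf\Sigma}_l\tilde{\mathbf G}_l$ and $\mathbf W_l=\tilde{\mathbf G}_l^\dagger\tilde{\mathbf G}_l$, where $\tilde{\mathbf G}_l$ is $m_l\times k$ with i.i.d. $\mathcal{CN}(0,1/m_l)$ entries. The matrices $\mathbf\Sigma_*,\tilde{\mathbf\Sigma}_1,\dots,\tilde{\mathbf\Sigma}_L$ are a rearrangement of $\mathbf I_T,\mathbf\Sigma_1,\dots,\mathbf\Sigma_L$, with $\mathbf\Sigma_*=\mathbf I$ if $T=k$. The matrix $\mathbf B$ is the $\boxtimes$-product of $\mathbf\Sigma_*$ and the $k\times k$ corners of Haar rotations of the $\tilde{\mathbf\Sigma}_l$.*

Put $\bar\gamma=\gamma T/k$ and $\mathcal I_x=\sum_i\log(1+x\lambda_i)$. Define the *margin* $g$ by $\mathcal I_{\bar\gamma/g}=r$, so that the isotropic outage event is $\mathcal O=\{g<1\}$. Let

$$F(s)=\Pr\{g<e^s\},\qquad \theta=(\log F)'(0),\qquad K=\sigma\theta,\qquad \Lambda=\log(1/F).$$

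Thus $F=F(0)$.

**Lemma 2.** *(a) $F(s)$ is log-concave.*

*(b) Given the spectrum $\mu$ of $\mathbf B$, the vector $v=(\log\lambda_i)_i$ has a log-concave density $f$. It is also associated, meaning that increasing functions of $v$ are nonnegatively correlated.*

*Proof:* See Appendix A for Lemmas 1 and 2. ∎

### B. A Non-Isotropic Input as a Random Perturbation

Scale the channel to the boundary of the outage event, and set

$$\phi_i=\frac{\bar\gamma\lambda_i}{g+\bar\gamma\lambda_i},\qquad y=\sum_i\phi_i,\qquad \hat\phi_i=\frac{\phi_i}y,\qquad q=\sum_i\hat\phi_i^2,$$

$$w=q-\frac1T,\qquad \Delta=\min\{\beta y(1-q),\sqrt{\beta(1-q)}\}.$$

These quantities depend only on the *shape* of $\lambda$, that is, on $\lambda$ up to a scalar factor.

Let $a_1,\dots,a_T$ be the diagonal entries of $\mathbf U^\dagger(\mathbf I+\mathbf X)\mathbf U$, and let $\xi=\sum_{i\le k}\hat\phi_ia_i$. Define $\zeta$ by requiring that $\mathbf Q/(\zeta g)$ has mutual information exactly $r$. Then $\mathbf Q$ is in outage if and only if $\zeta g<1$.

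**Lemma 3.** *Given $\lambda$, the variable $\xi$ is log-concave with mean $1$ and variance $\beta w$, and $\zeta\le\xi$. Moreover, for $0<\eta<1$,*

$$\Pr\{\xi-\zeta\ge c\eta^3\Delta\mid\lambda\}\ge1-C\eta .$$

*Proof:* See Appendix B. ∎

So $\mathbf Q$ adds noise of variance $\beta w$ to the margin and, through the concavity of $\log\det$, removes an amount of order $\Delta$.

### C. Radial Smoothing

The variable $\rho=\|\tilde{\mathbf G}_1\|_2^2/k$ is distributed as $\Gamma_n/n$. It is independent of $\mathbf U$, of the shape, and of $u=g/\rho$. With $\psi(x)=\Pr\{\rho x<1\}$, we have

$$F=\mathbb E\psi(u),\qquad F_Q=\mathbb E\psi(u\zeta).$$

Let $\vartheta=-u\psi'(u)/\psi(u)\in(0,n)$. Then $\theta F=\mathbb E[\vartheta\mathbf 1_{\mathcal O}]$. In particular $\theta\le n$, and likewise $(\log F)'(s)\le n$ for all $s$. Define

$$h=\min(1,n\beta w),\qquad h^+=\min(1,n\beta w+\sqrt n\,\Delta).$$

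**Lemma 4.** *Let $\mathbb E_U$ denote expectation over $\mathbf U$. There is $c_1>0$ such that, for $0\le t\le c_1\Delta$,*

$$\frac{\mathbb E_U\psi(u\zeta)}{\psi(u)}\ge\max\{1-2h,\ 1+c_1\vartheta t-4n\beta w-4nt^2\}. \tag{2}$$

*Moreover, there is an event $\mathcal S$ with $\Pr(\mathcal O\cap\mathcal S)\le Ce^{-K}F$ such that*

$$F_Q-F\ge c\,\mathbb E[h^+\mathbf 1_{\mathcal O\setminus\mathcal S}]-2\,\mathbb E[h\mathbf 1_{\mathcal O\cap\mathcal S}]. \tag{3}$$

*Proof:* See Appendix B. ∎

## V. Optimality of the Isotropic Input

### A. Large Second-Smallest Dimension

To use (3), we need a lower bound on $K$ and control of the weights $h,h^+$. Define $s_0$ by $F(s_0)=1/2$ and put $p=\bar\gamma e^{-s_0}$. Then $r$ is the median of $\mathcal I_p$.

**Lemma 5.** *(a) If $m\ge2k$ or $p\le1$, then*

$$F(s_0-t)\le Ce^{-cnt^2}+Ce^{-cm},\qquad t\ge0 .$$

*In this case $K^2\ge c\min(\Lambda,m)$ whenever $\min(\Lambda,m)\ge C$.*

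*(b) Suppose $m\le bk$, $p\ge1/b$, and $k$ is large in terms of $b$ and $\delta$. Then $F(s_0+1)>1-\delta$, and $(\log F)'(s)\ge k^{0.99}$ wherever $F(s)\le1-\delta/2$.*

Put $\bar h=\min(1,m\beta)$ if $T>k$, and $\bar h=\min(1,k\beta)$ if $T=k$.

**Lemma 6.** *(a) $h\le m\bar h$, and $\Pr\{h>C(k+t)\bar h\}\le Ce^{-t}$ for $t\ge0$.*

*(b) Outside an event of probability $Ce^{-ck}$, we have $h\le C\bar h$ and $h^+\ge c\bar h$.*

*(c) If $T=k$, then $\Pr\{\lambda_1\le e^\eta\lambda_k\mid\mathcal O\}\le2\eta(\theta+2\sqrt m)$ for all $\eta>0$.*

*(d) $\Pr\{h^+\ge ck^{-3}(1+K)^{-2}\bar h\mid\mathcal O\}\ge1/2$.*

*Proof:* See Appendix C for Lemmas 5 and 6. ∎

**Lemma 7.** *For every $b$ there is $K_b$ such that $F_Q>F$ whenever $K\ge K_b\log(2k)$ and $\min(\Lambda,m)\le b(k+K^2)$.*

*Proof:* By Lemma 6(d), the positive term of (3) is at least $ck^{-3}K^{-2}\bar hF$ once $K$ is large.

For the negative term, use $h\le m\bar h$ if $m\le b(k+K^2)$. Otherwise $\Lambda\le b(k+K^2)$, and we use the tail bound of Lemma 6(a) from $t=\Lambda+K$ onwards. In both cases the negative term is at most $C(k+K^2)e^{-K}\bar hF$. ∎

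For nearly square channels at high SNR, $K$ need not be large. There the loss $\Delta$ dominates the noise.

**Lemma 8.** *For every $b$ and $\delta$ there is $k_0$ such that $F_Q>F$ whenever $k\ge k_0$, $m\le bk$, $p\ge1/b$ and $F\le1-\delta$.*

*Proof:* See Appendix D. ∎

**Lemma 9.** *There are $m_0$ and $\epsilon_1>0$ such that $F_Q>F$ whenever $m\ge m_0$ and $F\le\epsilon_1$.*

*Proof:* If $m<2k$ and $p>1$, Lemma 8 applies. Otherwise Lemma 5(a) gives $K^2\ge c\min(\Lambda,m)$, so $K$ can be made as large as we wish.

By Lemma 7 we may assume $K\le C\log(2k)$. Then $k$ is large too, and $m\ge k$ forces $\Lambda\le C\log^2k$. Hence $ke^{-ck}\le e^{-K}F$. Lemma 6(a),(b) and (3) now give

$$F_Q-F\ge(c-Ce^{-K})\bar hF>0 .\qquad∎$$

### B. Bounded Second-Smallest Dimension

When $m$ is bounded, so is $K$, and estimates that lose constant factors no longer suffice. We replace radial smoothing by integration along rays in the space of log-eigenvalues, on which an exact inequality holds in the limit.

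**Lemma 10.** *For every $m_0$ there is $\epsilon_2>0$ such that $F_Q>F$ whenever $m\le m_0$ and $F\le\epsilon_2$.*

*Proof:* See Appendix E. ∎

### C. Proofs of Propositions 1 and 2

Let $\epsilon_0=\min(\epsilon_1,\epsilon_2)$. By Lemmas 9 and 10, $\gamma\mathbf I$ is the unique minimizer whenever $F\le\epsilon_0$. Let $r_0$ be the rate at which $F=\epsilon_0$. Then $P^*(r)\ge P^*(r_0)=\epsilon_0$ for $r\ge r_0$. Thus $P^*(r)<\epsilon_0$ implies $F<\epsilon_0$, which proves Proposition 1.

For Proposition 2, the same reasoning reduces the claim to the range $\epsilon_0<F\le1-\delta$. If $p\le1$, Lemma 5(a) gives $s_0\le1$ for large $k$, so $p\ge\gamma/e$. In every case $p\ge1/(eb)$, and Lemma 8 applies. ∎

## VI. Conclusions

Equal power achieves the outage capacity of multiple-scattering channels below a level that is uniform in dimensions, SNR and rate. In the proportional large-system regime it does so at every level bounded away from one. Strong correlation can destroy this optimality at any prescribed level. The best value of $\epsilon_0$ remains open, as does the question of whether it can be chosen independently of $L$.

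## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* Choose $l_*$ with $N_{l_*}=k$, taking $l_*=0$ if $T=k$, and put $\mathbf\Sigma_0=\mathbf I$. Write the polar decomposition

$$\mathbf\Sigma_{l_*+1}^{1/2}\mathbf G_{l_*+1}=\mathbf V\mathbf A^{1/2},$$

where $\mathbf V$ is an isometry. Then $\mathbf G_{l_*+2}\mathbf V$ is a Gaussian matrix with $k$ columns, independent of $\mathbf A$. Continue in this way to the receiver, and do the same with adjoints towards the transmitter.

Each node other than $l_*$ contributes one independent invariant factor $\mathbf A_l$. The normalizations on the transmit side multiply to $T/k$. The polar decomposition of $\tilde{\mathbf G}_l$ shows that $\mathbf A_l$ is the $\boxtimes$-product of $\mathbf W_l$ and a corner of a Haar rotation of $\tilde{\mathbf\Sigma}_l$. Right unitary invariance of $\mathbf G_1$ supplies $\mathbf U$.

*Lemma 2(a).* We use Berndtsson's theorem [13], as was done for Gaussian measures of dilates in [14]. It states that if $\Omega$ is a balanced pseudoconvex domain, and $\varphi(t,z)$ is plurisubharmonic on $\mathbb C\times\Omega$ and invariant under $z\mapsto e^{i\alpha}z$, then $-\log\int_\Omega e^{-\varphi}dz$ is subharmonic in $t$.

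Let $\Omega$ be the isotropic outage set in the variables $(\mathbf G_l)$. It is balanced. It is pseudoconvex because $\det(\mathbf I+\gamma\mathbf H\mathbf H^\dagger)$ is a sum of squared moduli of holomorphic polynomials. Take

$$\varphi=N_1|e^{t/2}|^2\|\mathbf G_1\|_2^2+\sum_{l\ge2}N_l\|\mathbf G_l\|_2^2 .$$

The integral depends only on $s=\operatorname{Re}t$, and equals $F(s)$ up to a log-affine factor.

*Lemma 2(b).* The interlacing structure used here is that of [15]. Related results for a single matrix appear in [16], [17].

Let $V(v)=\prod_{i<j}(e^{v_i}-e^{v_j})$, and let $\omega_l$ be the density of $\log(\Gamma_{m_l-k+1}/m_l)$. By the Harish-Chandra–Itzykson–Zuber formula, multiplication by $\mathbf W_l$ sends an ordered log-spectrum $v'$ to $v$ with density a constant multiple of

$$\frac{V(v)}{V(v')}\det[\omega_l(v_i-v_j')].$$

Thus $f$ is proportional to a marginal of $V(v)$ times a product of $L$ such determinants.

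By the Weierstrass product for the Gamma function, $\omega_l$ is a pointwise limit of translates of finite convolutions of kernels $ae^{ax}\mathbf 1\{x<0\}$. For such a kernel, the determinant equals $a^ke^{a\sum_i(v_i-v_i')}$ times the indicator that $v$ and $v'$ interlace. This function is jointly log-concave and log-supermodular, and so is $V$ on ordered vectors.

Both properties are preserved under products, marginals and limits, by Prékopa's theorem and [18]. Andréief's identity therefore transfers them to $\det[\omega_l(v_i-v_j')]$, and hence to $f$. Association follows from the FKG inequality. Repeated entries of $\mu$ are handled by continuity. ∎

## Appendix B: Proofs of Lemmas 3 and 4

We use the following standard facts [19] about a real log-concave variable $Y$ with standard deviation $\varsigma$:

- Its density is at most $1/\varsigma$, and $\|Y-\mathbb EY\|_{L^j}\le Cj\varsigma$.
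- $\Pr\{\pm(Y-\mathbb EY)\ge c_0\varsigma\}\ge c_0$ for an absolute constant $c_0$.
- If $Y\ge0$ and $\mathbb EY=1$, then $\Pr\{Y\le\eta\}\le C\eta$.

*Lemma 3.* Let $\mathbf X'=\mathbf U^\dagger\mathbf X\mathbf U$. Its diagonal is a linear image of the uniform measure on a Gelfand–Tsetlin polytope [20]. By unitary invariance, every real linear functional of $\mathbf X'$ is therefore log-concave. Invariance also gives

$$\mathbb E X'_{ij}X'_{i'j'}=\beta(\delta_{ij'}\delta_{ji'}-\delta_{ij}\delta_{i'j'}/T), \tag{4}$$

which yields the variance of $\xi$.

Let $\mathbf\Phi=\operatorname{diag}(\phi,0)$ and $\mathbf Z=\mathbf\Phi^{1/2}(\mathbf X'+(1-\zeta)\mathbf I)\mathbf\Phi^{1/2}$. The definitions of $g$ and $\zeta$ say that $\log\det(\mathbf I+\mathbf Z/\zeta)=0$. Hence

$$y(\xi-\zeta)=\operatorname{Tr}\mathbf Z=\zeta\operatorname{Tr}\chi(\mathbf Z/\zeta)\ge\tfrac14\min(\|\mathbf Z\|_2^2/\zeta,\|\mathbf Z\|_2). \tag{5}$$

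In particular $\zeta\le\xi$.

Let $J$ be the squared Frobenius distance from $\mathbf\Phi^{1/2}\mathbf X'\mathbf\Phi^{1/2}$ to the line $\mathbb R\mathbf\Phi$. Then $\|\mathbf Z\|_2^2\ge J$, and (4) gives

$$\mathbb E_UJ=\beta\Big(y^2-\frac{\sum\phi_i^4}{\sum\phi_i^2}\Big)\ge\beta y^2(1-q).$$

Now $J$ is a sum of squares of log-concave variables. Each square is below $\eta^2$ times its mean with probability at most $2\eta$. By Markov's inequality, $J\ge\eta^2\mathbb E_UJ/2$ with probability at least $1-4\eta$. Also $\zeta\le\xi\le1/\eta$ with probability at least $1-\eta$. Insert these bounds into (5).

*Lemma 4.* Differentiating under the Gamma integral gives

$$\frac{d^2}{dt^2}\log\psi(e^t)=\operatorname{Var}\Gamma_n-\mathbb E\Gamma_n\ge-n,$$

where both moments are conditional on $\Gamma_n<ne^{-t}$. Hence

$$\psi(ux)\ge\psi(u)\exp(-\vartheta\log x-\tfrac n2\log^2x). \tag{6}$$

It follows that for all $x\ge0$,

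$$\frac{\psi(ux)}{\psi(u)}\ge1-\vartheta(x-1)-2n(x-1)^2+\tfrac14\min(e_x^2,e_x),\qquad e_x=\vartheta(\log x)_+ . \tag{7}$$

For $x\ge1/2$, this uses $e^a\ge1+a$, improved to $e^a\ge1+a+\frac14\min(a^2,|a|)$ when $a\le0$. For $x<1/2$, the right side of (7) is at most $1$ because $\vartheta\le n$.

Taking $x=\xi$ and using $\psi\ge0$ gives the first bound in (2). By Lemma 3, there is $c_1>0$ such that $\mathcal A=\{\xi-\zeta\ge c_1\Delta\}$ has conditional probability at least $c_1$. Taking $x=\xi-t\mathbf 1_{\mathcal A}\ge\zeta$ gives the second bound.

Let $\mathcal S=\{\sigma\vartheta<z_0\}$ for a large constant $z_0$. On $\mathcal S$, (6) gives $\psi(u)\le C\psi(ue^\sigma)$. Therefore

$$\Pr(\mathcal O\cap\mathcal S)\le CF(-\sigma)\le Ce^{-K}F,$$

where the last step is Lemma 2(a).

Outside $\mathcal S$, we claim that $\mathbb E_U\psi(u\xi)\ge(1+h)\psi(u)$. Let $\varsigma^2=\beta w$, and fix a large constant $C_1$.

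- Suppose $\vartheta\varsigma\le C_1$. The event $\{\xi\ge1+c_0\varsigma\}$ in (7) gives a ratio of at least $1-2n\varsigma^2+c\vartheta^2\varsigma^2/C_1$. This is at least $1+n\varsigma^2$ when $z_0$ is large in terms of $C_1$.
- Suppose $\vartheta\varsigma>C_1$. On $\{\xi\le1-c_0\varsigma\}$, apply (6) at $\log x=-\min(c_0\varsigma,\vartheta/n)$. The ratio is at least $c_0\exp(\frac12\min(c_0C_1,z_0^2))\ge2$.

Outside $\mathcal S$, (2) with $t=c_1\min(\Delta,\sigma/8)$ also gives a ratio of at least $1+c\min(1,\sqrt n\Delta)-4n\beta w$. Combining this with the claim gives the ratio $1+ch^+$. On $\mathcal S$, use the ratio $1-2h$. This proves (3). ∎

## Appendix C: Proofs of Lemmas 5 and 6

We use the usual Gaussian matrix bounds [21]:

- $\|\mathbf A_l\|\le C(1+t/m_l)$ with probability at least $1-2e^{-t}$.
- If $k+t\le m_l$, then $\|\mathbf A_l-\mathbf I\|\le C\sqrt{(k+t)/m_l}$ with probability at least $1-2e^{-t}$.
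- If $m_l\ge2k$, then $\mathbf A_l\succeq c\mathbf I$ with probability at least $1-Ce^{-cm_l}$.

By a Chernoff bound, multiplication by $\mathbf W_l$ halves a trace with probability at most $e^{-cm}$. Hence the event

$$\mathcal E=\Big\{\lambda_1\le C,\ \sum_i\lambda_i\ge ck\Big\}$$

fails with probability at most $Ce^{-cm}$. On $\mathcal E$, at least $ck$ eigenvalues lie in $[c,C]$. So on $\mathcal E$,

$$\frac{\partial\mathcal I_x}{\partial\log x}\ge ck\min(1,x),\qquad q\le C/k. \tag{8}$$

*Lemma 5(a).* Realize $\lambda$ as the spectrum of $\mathbf Y^\dagger\mathbf Y$, where $\mathbf Y=\mathbf\Sigma_*^{1/2}\mathbf A_1^{1/2}\cdots\mathbf A_L^{1/2}$. Clip the eigenvalues of each $\mathbf A_l^{1/2}$ to $[c,C]$ if $m\ge2k$, and to $[0,C]$ otherwise. This changes nothing outside an event of probability $Ce^{-cm}$.

The clipped factors are $C/\sqrt m$-Lipschitz functions of the underlying standard Gaussians in Frobenius norm. This uses the fact that $\mathbf G\mapsto(\mathbf G^\dagger\mathbf G)^{1/2}$ is $\sqrt2$-Lipschitz [22]. On the convex set of clipped factors, either hypothesis gives

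$$\|p(\mathbf I+p\mathbf Y^\dagger\mathbf Y)^{-1}\mathbf Y^\dagger\|\le C\min(1,p).$$

Thus the clipped version of $\mathcal I_p$ has Lipschitz constant $Ck\min(1,p)\sigma$. Since $F(s_0-t)=\Pr\{\mathcal I_{pe^t}<r\}$, Gaussian concentration and (8) give the tail bound.

Now let $\Lambda'=c\min(\Lambda,m)$ with $c$ small. The point where $F(s)=e^{-\Lambda'}$ lies to the right of $0$ and within $C\sigma\sqrt{\Lambda'}$ of $s_0$. Concavity gives $\theta\ge(\Lambda'-\log2)/(C\sigma\sqrt{\Lambda'})$.

*Lemma 5(b).* Both $\mathcal I_p$ and $\sum_iv_i-\mathcal I_p$ are increasing in $v$. By association,

$$\operatorname{Var}(\mathcal I_p\mid\mu)\le\operatorname{Var}(\log\det\mathbf M\mid\mu)=\sum_l\sum_{i=1}^k\operatorname{Var}\log\Gamma_{m_l-i+1}\le C\log k .$$

The function $\mathbb E[\mathcal I_p\mid\mu]$ has partial derivatives in $[0,1]$ with respect to $\log\mu_i$. By the Hoffman–Wielandt inequality, it is $C\sqrt k$-Lipschitz in the Haar matrices that define $\mathbf B$. These have size at least $k$, and the Poincaré constant of $U(N)$ is at most $C/N$ [23]. Hence $\operatorname{Var}\mathcal I_p\le C\log k$.

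Chebyshev's inequality and (8) now show that $F(s_0-k^{-0.995})\to0$ and $F(s_0+k^{-0.995})\to1$ as $k\to\infty$. So $F(s)$ rises from $1-\delta/2$ to $1-\delta/4$ over a distance of at most $2k^{-0.995}$. Concavity gives the slope bound.

*Lemma 6(a).* The bound $h\le m\bar h$ follows from $w\le1$. If $T>k$, we even have $h\le k\bar h$.

Let $T=k$. If $k+t\le cm$, then with probability at least $1-Ce^{-t}$,

$$\hat\phi_1/\hat\phi_k\le\lambda_1/\lambda_k\le1+C\sqrt{(k+t)/m},$$

and therefore

$$w\le C(k+t)/(km). \tag{9}$$

If $k+t>cm$, then $w\le1\le C(k+t)/m$. In both cases $h\le C(k+t)\bar h$.

*Lemma 6(b).* We may assume $k$ is large. The upper bound follows from (8), together with (9) at $t=k$ when $T=k$ and $2k\le cm$. If $T\ge2k$, the lower bound follows from $w\ge1/(2k)$.

Let $T<2k$, so that $\bar h\le2\min(1,k\beta)$, and work on $\mathcal E$. If $\bar\gamma/g\ge1$, then $y\ge ck$ and $q\le1/2$. Hence $\sqrt n\Delta\ge c\min(1,k\beta)$, as required. If $\bar\gamma/g<1$, then

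$$w\ge ck^{-2}\sum_i(\lambda_i-\bar\lambda)^2,$$

where $\bar\lambda$ is the average eigenvalue. It remains to show that this sum is at least $ck^2/m$.

Realize $\lambda$ as the spectrum of $\mathbf M'^{1/2}\mathbf W_1\mathbf M'^{1/2}$, where $\mathbf M'$ is diagonal and carries the other factors. With probability at least $1-Ce^{-ck}$, at least $ck$ entries of $\mathbf M'$ exceed $c$. Choose among them two disjoint index sets of size $k'$, with $ck\le k'\le k/16$. Let $\mathbf G',\mathbf G''$ be the corresponding column blocks of $\tilde{\mathbf G}_1$.

The sum is at least $c\|\mathbf G'^\dagger\mathbf G''\|_2^2$. With probability at least $1-Ce^{-ck}$, we have $\mathbf G'^\dagger\mathbf G'\succeq c\mathbf I$. Given such a $\mathbf G'$, the squared norm stochastically dominates $c\Gamma_{k'^2}/m$, which proves the bound.

*Lemma 6(c).* Realize $\mathbf M=\mathbf C^\dagger\mathbf M'\mathbf C$, where $\mathbf W_1=\mathbf C^\dagger\mathbf C$ is the Cholesky factorization and $\mathbf M'$ is invariant. The squared norm $x$ of the first column of $\mathbf C$ is distributed as $\Gamma_m/m$. It is independent of the direction of that column and of all other variables.

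Condition on everything except $x$. Then $\mathcal O=\{x<x^*\}$ for some threshold $x^*$. The event $\lambda_1\le e^\eta\lambda_k$ forces $|\log(M_{11}/M_{22})|\le\eta$, which confines $\log x$ to an interval of length $2\eta$.

The density $\omega$ of $\log x$ increases up to $0$ and is at most $\sqrt m$. Also $\Pr\{x<1\}\ge1/2$. Therefore

$$\sup_{t\le\log x^*}\omega(t)\le\omega(\log x^*)+2\sqrt m\Pr\{x<x^*\mid x^*\}.$$

Attenuating all columns reduces the mutual information at least as much as attenuating one. So $\Pr\{x<e^sx^*\}\le F(s)$ for $s\ge0$, with equality at $s=0$. By Fatou's lemma, $\mathbb E\omega(\log x^*)\le\theta F$. Averaging proves the claim.

*Lemma 6(d).* If $T>k$, then $w\ge1/(2k^2)$, and we are done.

Let $T=k$ and $r\ge1$. Then $y\ge1-e^{-r}\ge1/2$. Either $q\le3/4$ and $\Delta\ge c\beta$, or $w\ge1/4$. In both cases $h^+\ge c\beta\ge c\bar h/k$.

Let $T=k$ and $r<1$. Then

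$$\hat\phi_1-\hat\phi_k\ge\frac{1-\lambda_k/\lambda_1}{ek}.$$

Apply (c) with $\eta=1/(4\theta+8\sqrt m)$. With conditional probability at least $1/2$, we get $n\beta w\ge c\beta k^{-2}(1+K)^{-2}$. ∎

## Appendix D: Proof of Lemma 8

By Lemmas 5(b) and 7, we may assume

$$k^{0.99}\le\theta\le Ck\log k,\qquad s_0\ge-1 .$$

Then $\bar\gamma\ge c$ and $s_0\le\log(b\bar\gamma)$. Put $x=\bar\gamma k^{0.1}$. By concavity, $F\ge\frac12e^{-\theta(s_0)_+}$, so

$$\Lambda\le Ck\log k\,\log x .$$

*Typical shapes.* Let $j=\lfloor k/2\rfloor$. The norm bound of Appendix C gives

$$\Pr\{\lambda_1>x^{1/2}\}\le C\exp(-ckx^{1/(2L)}).$$

The product $\lambda_1\cdots\lambda_j$ is at least the leading $j\times j$ minor of $\mathbf M$. By successive Cholesky factorizations, this minor dominates in law

$$C^{-j}\prod_l\prod_{i\le j}\Gamma_{m_l-i+1}/m_l,$$

whose moment of order $-k/4$ is at most $C^{k^2}$. Hence

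$$\Pr\{\lambda_1\cdots\lambda_j<x^{-j/4}\}\le x^{-ck^2}.$$

For large $k$, these two probabilities sum to at most $k^{-10}F$. Outside the two events, $\lambda_{\lceil j/2\rceil}\ge1/x$. If in addition $g\le e$, then $y\ge ck^{0.9}$.

Call a shape *good* if $y\ge ck^{0.9}$. We have shown that

$$\Pr\{g\le e,\ \text{shape not good}\}\le k^{-10}F. \tag{10}$$

On good shapes, $w\le q\le1/y$ and $\Delta\ge c\min(k^{0.9}\beta,\sqrt\beta)$.

*The case $\beta\le k^{-1.5}$.* Apply (2) with $t=k^{0.3}\beta$ on good shapes, and use the bound $1-2h$ on the others. Since $\mathbb E[\vartheta\mathbf 1_{\mathcal O}]=\theta F$ and $\vartheta\le n\le bk^2$, (10) gives

$$F_Q-F\ge(ck^{1.29}-Ck^{1.1})\beta F>0 .$$

*The case $\beta>k^{-1.5}$.* Fix a good shape. Apply Lemma 3 with $\eta=k^{-0.01}$, and Chebyshev's inequality for $\xi$. With probability $1-o(1)$,

$$\zeta\le1+k^{-0.4}\sqrt\beta-ck^{-0.03}\sqrt\beta\le e^{-s},\qquad s=k^{-0.8}.$$

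By (10), $F_Q\ge(1-o(1))(F(s)-k^{-10}F)$. Lemma 5(b) gives

$$F(s)\ge\min(1-\delta/2,\,2F)\ge(1+\delta/2)F .$$

So $F_Q>F$ for large $k$. ∎

## Appendix E: Proof of Lemma 10

The spectrum $\mu$ lies in $[\kappa^{-L},\kappa^L]^k$. Hence the conditional isotropic outage probability given $\mu$ is at most $F(2L\log\kappa)\le CF$. It therefore suffices to treat a fixed $\mu$, uniformly in its value. Lemmas 3 and 6(c) and the bound $\theta\le n$ remain valid for fixed $\mu$.

Consider a sequence of systems with $k$ and $m$ fixed and $F\to0$. All other parameters, including $T$, may vary. The main step is the following statement.

**Claim.** *If $\beta\to\beta_0>0$, then $\liminf F_Q/F\ge1+c\beta_0$, with $c$ independent of $\beta_0$.*

### 1) The Claim implies the lemma

Let $\mathbf A$ be the leading $k\times k$ corner of $\mathbf U^\dagger(\mathbf I+\mathbf X)\mathbf U$. Absorbing $\mathbf A$ into the covariance of $\mathbf W_1$ gives $F_Q/F=\mathbb E\Psi(\mathbf A)$. For invertible $\mathbf A$,

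$$\Psi(\mathbf A)=\mathbb E\big[(\det\mathbf A)^{-m}e^{-m\operatorname{Tr}(\mathbf A^{-1}-\mathbf I)\mathbf W_1}\,\big|\,\mathcal O\big].$$

The function $\Psi$ is nonnegative and decreasing. Conditioning on $\mathcal O$ makes $\operatorname{Tr}\mathbf W_1=k\rho$ stochastically smaller. So $\Psi$ and its first three derivatives are uniformly bounded on $\|\mathbf A-\mathbf I\|\le1/2$.

We have $\mathbb E\mathbf A=\mathbf I$ and $\mathbb E\|\mathbf A-\mathbf I\|^3\le C\beta^{3/2}$. Taylor's formula and (4) give a number $\mathcal H$, independent of $\mathbf X$, such that

$$F_Q/F\ge1+\mathcal H\beta-C\beta^{3/2}.$$

If $\mathbf X\succeq-\mathbf I/2$, we also have $F_Q/F\le1+\mathcal H\beta+C\beta^{3/2}$.

Apply the Claim with a small fixed $\beta=\beta_0$ and $\mathbf X$ a positive multiple of $T\mathbf e_1\mathbf e_1^\dagger-\mathbf I$. This shows $\liminf\mathcal H\ge c/2$. Hence, eventually, $F_Q>F$ for all $\beta$ below a fixed constant. The Claim itself covers larger $\beta$. So no sequence of counterexamples with $F\to0$ exists.

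### 2) Bounds on the density

On each compact subset of the open chamber $\{v_1>\dots>v_k\}$, the density $f$ is uniformly bounded below. Indeed, the factors other than $\mathbf W_1$ have their spectra in $[c,C]$ with probability at least $c$, and we can then use the Wishart density.

Fix a ball $\mathcal B$ in the open chamber, and let $0<\eta<1$. By log-concavity, the set $(1-\eta)v+\eta\mathcal B$ has probability at least $c_\eta f(v)^{1-\eta}$. Since $\mathbb E(\det\mathbf M)^{-(1-\eta)}\le C_\eta$, Markov's inequality bounds this probability by $C_\eta\exp((1-\eta)^2\sum_iv_i)$. Thus

$$f(v)\le C_\eta\exp\Big((1-\eta)\sum_iv_i\Big). \tag{11}$$

Let $g_0=\bar\gamma/(e^{r/k}-1)$. Then $\lambda_kg_0\le g\le\lambda_1g_0$. Since $F\ge\Pr\{\lambda_1<1/g_0\}$, we have $g_0\to\infty$. On $\mathcal O$, we have $\lambda_k<1/g_0$.

### 3) Integration along rays

Choose $v^*$ in the open chamber with $\Pr\{v\le v^*\}\ge1-\eta$. By association, the same bound holds given $\mathcal O$. Write

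$$v=v^*-\ell\alpha,\qquad \alpha\in[0,1]^k,\qquad \max_i\alpha_i=1 .$$

Put $|\alpha|=\sum_i\alpha_i$, $f_\alpha(\ell)=\ell^{k-1}f(v^*-\ell\alpha)$ and $\Pi_\alpha(\ell)=\int_\ell^\infty f_\alpha$.

On each ray, isotropic outage is the event $\ell>\bar\ell$, where $\bar\ell\to\infty$ uniformly in $\alpha$. Given $\mathbf U$, outage for $\mathbf Q$ is the event $\ell>\bar\ell-t_Q$ for some $t_Q$.

Let $\eta\to0$ so slowly that all quantities depending on $\eta$ are negligible compared with $\bar\ell$. Concavity of $\log f$ between $v^*$ and $v$, together with (11), shows that

$$e^{c_\alpha\ell}f_\alpha(\ell)\ \text{ is nonincreasing for }\ell\ge\bar\ell/2,\qquad c_\alpha=(1-2\eta)|\alpha| .$$

It follows that $f_\alpha(\bar\ell)/c_\alpha\ge\Pi_\alpha(\bar\ell)$ and

$$\mathbb E_U\Pi_\alpha(\bar\ell-t_Q)-\Pi_\alpha(\bar\ell)\ge\frac{f_\alpha(\bar\ell)}{c_\alpha}\,b_\alpha,\qquad b_\alpha=\mathbb E_Ue^{c_\alpha\min(t_Q,1/\eta)}-1. \tag{12}$$

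For $s>0$ we have $\{\ell>\bar\ell-s\}\subset\{g<e^s\}$. Hence $\int f_\alpha(\bar\ell)\,d\alpha\le\theta F\le nF$.

Call a ray *flat* if $T=k$, $r<1$, and $\lambda_1\le e^{1/(24n)}\lambda_k$ at $\ell=\bar\ell$. On flat rays all $\alpha_i\to1$, and the outage mass lies within a bounded distance of $\bar\ell$, up to an exponential tail. By Lemma 6(c) with $\eta=1/(12n)$, flat rays carry at most $(1/2+o(1))F$.

We show below that, along every sequence of rays with $f_\alpha(\bar\ell)>0$,

$$\liminf b_\alpha\ge0,\qquad\text{and}\qquad \liminf b_\alpha\ge c\beta_0\ \text{ if the rays are not flat.} \tag{13}$$

Integrating (12) over $\alpha$ then proves the Claim.

### 4) Proof of (13)

Evaluate $\phi_i$ and $\hat\phi_i$ at $\ell=\bar\ell$. Pass to a subsequence along which $\alpha$, $\phi$, $\hat\phi$ and $1/T$ converge, and realize $(a_1,\dots,a_k)$ so that it converges almost surely. All its moments converge by log-concavity.

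In the limit, $\alpha_1\le\dots\le\alpha_k=1$. Two eigenvalues with a bounded ratio have the same limiting $\alpha_i$. By Hadamard's inequality, $\mathbf Q$ is in outage at $\ell=\bar\ell-t$ whenever

$$\sum_i\log(1-\phi_i+\phi_ie^{\alpha_it}a_i)<0. \tag{14}$$

Call $i$ *relevant* if $\lim\hat\phi_i>0$. Let $j$ be the number of indices with $\phi_i\to1$. We use Fatou's lemma and Jensen's inequality throughout the four cases.

*(i) All $\alpha_i\to1$.* Then $e^{t_Q}\ge\min(1/\zeta,3)-o(1)$. Since $\min(1/x,3)\ge2-x+(1-x)_+^2$, Lemma 3 gives

$$b_\alpha\ge c(\Delta+\beta w)-o(1).$$

As in the proof of Lemma 6(d), $\Delta+\beta w\ge c\beta$ unless the ray is flat.

In the remaining cases, $\lambda_1/\lambda_k\to\infty$.

*(ii) Either $j=0$, or all relevant $\alpha_i$ tend to $0$.* The relevant indices then share a limit $\alpha'\le1$, and $k$ is not relevant. Hence $\lim w\ge1/k^2$. The sum in (14) is at most $y(e^{\alpha't}\xi-1+o(1))$. Thus

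$$\liminf b_\alpha\ge\mathbb E\xi^{-1}-1\ge c\beta_0 .$$

When $\alpha'=0$, this holds because $t_Q\to\infty$ on $\{\xi<1\}$.

Otherwise $j\ge1$ and some relevant $\alpha_i$ has a positive limit. Put $D=a_1\cdots a_j$, and let $d$ be the number of indices with $\lim\phi_i\in(0,1)$.

*(iii) $d=0$.* The limit of (14) reads $De^{(\alpha_1+\dots+\alpha_j)t}<1$, so $\liminf b_\alpha\ge\mathbb ED^{-1}-1$. Now

$$D^{-1}\ge1-\log D=1-\sum_{i\le j}(a_i-1)+\sum_{i\le j}\chi(a_i-1).$$

Its mean is at least $1+c\beta_0$.

*(iv) $d\ge1$.* These $d$ indices share a limit $\alpha'>0$. Put $\tau=e^{\alpha't}$ and $A=\sum_{i\le j}\alpha_i/\alpha'$. The limit of (14) reads

$$D\tau^A\prod_{j<i\le j+d}(1-\phi_i+\phi_i\tau a_i)<1. \tag{15}$$

Let $\tau_*$ be the supremum of the $\tau>0$ satisfying (15), with $\tau_*=0$ if there are none. Since $|\alpha|/\alpha'\ge A+d$, it remains to prove

$$\mathbb E\tau_*^{A+d}\ge1+c\beta_0. \tag{16}$$

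### 5) Proof of (16)

Let $\nu=1/(T-j)$, with $\nu=0$ if $T\to\infty$. Before the limit, $a_1,\dots,a_T$ are exchangeable with sum $T$. Maclaurin's inequality therefore gives $\mathbb ED\le1$. Exchangeability also gives, for $i>j$,

$$\mathbb E[a_i\mid a_1,\dots,a_j]=\bar a:=1-\nu\sum_{l\le j}(a_l-1)\le\Big(D^{-1}e^{-\sum_{l\le j}\chi(a_l-1)}\Big)^\nu .$$

The average of $a_1,\dots,a_j$ is log-concave with variance at least $c\beta_0$, and $D$ is at most its $j$-th power. Using the facts in Appendix B, we can choose a small $c_2$ such that

$$\Pr\{c\le D\le D_2\}\ge c,\qquad D_2=1-c_2\sqrt{\beta_0}.$$

On $\{D\le D_2\}$, some $a_l$ is at most $1-c\sqrt{\beta_0}$. Define $\omega(D)=e^{-c\beta_0}$ for $D\le D_2$, and $\omega(D)=1$ otherwise. Then, for $0\le i\le d$,

$$D\bar a^i\le\varphi_i(D):=D^{1-i\nu}\omega(D)^{i\nu}.$$

Since $i\nu\le1$, each $\varphi_i$ is nondecreasing and satisfies $\mathbb E\varphi_i(D)\le1$.

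Given $a_1,\dots,a_j$, the function $1/\tau_*$ is either identically infinite or concave in the remaining $a_i$. Indeed, with $x=1/\tau$, its hypograph is the convex set

$$D^{1/d}\prod_i\big((1-\phi_i)x+\phi_ia_i\big)^{1/d}\ge x^{1+A/d}.$$

By Jensen's inequality, replacing these $a_i$ by $\bar a$ can only decrease the left side of (16).

Now expand the product in (15), and put $e_i=(A+i)/(A+d)\in[0,1]$. We obtain $\mathbb E\tau_*^{A+d}\ge\mathbb EZ(D)$, where $Z(D)$ is the least $Z\ge0$ with

$$\sum_{i=0}^d\pi_iZ^{e_i}\varphi_i(D)\ge1. \tag{17}$$

Here the $\pi_i$ are positive and sum to one, and $0^0=1$. The function $Z$ is nonincreasing, and $Z(D)\ge1$ for $D\le1$. We may assume $\mathbb EZ<\infty$.

Define

$$\varepsilon_i=\mathbb EZ^{e_i}\,(1-\mathbb E\varphi_i)-\operatorname{Cov}(Z^{e_i},\varphi_i).$$

Both terms are nonnegative, the second because $Z$ and $\varphi_i$ are oppositely monotone. Take expectations in (17) and use $Z^{e_i}\le1+e_i(Z-1)$. This gives

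$$(\mathbb EZ-1)\sum_i\pi_ie_i\ge\sum_i\pi_i\varepsilon_i. \tag{18}$$

Call $i$ *high* if $i\nu\ge1/2$, and *low* otherwise. Note that $\mathbb EZ^{e_i}\ge c$ for all $i$. For high $i$, the factor $\omega$ gives $1-\mathbb E\varphi_i\ge c\beta_0$, so $\varepsilon_i\ge c\beta_0$. If the high indices have total weight at least $1/2$, then (18) proves (16).

Suppose instead that the low indices have weight at least $1/2$. It is then enough to show $\varepsilon_i\ge c\beta_0e_i$ for low $i$. Put $D_1=1-c_2\sqrt{\beta_0}/2$, and note that $\|D-1\|_{L^2}\le C\sqrt{\beta_0}$.

If $\Pr\{D\ge D_1\}$ is below a small constant, the Cauchy–Schwarz inequality gives $\mathbb ED\le1-c\sqrt{\beta_0}$. Then $1-\mathbb E\varphi_i\ge c\beta_0$ for low $i$, which suffices.

Otherwise, both $\{D\ge D_1\}$ and $\{D\le D_2\}$ have probability at least $c$. For low $i$,

$$\varphi_i(D_1)-\varphi_i(D_2)\ge c\sqrt{\beta_0}.$$

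At $Z=Z(D_1)\ge1$, replacing $D_1$ by $D_2$ therefore lowers the left side of (17) from $1$ to at most $1-c\sqrt{\beta_0}$. All $e_i$ are at most $1$, so $Z(D_2)\ge(1+c\sqrt{\beta_0})Z(D_1)$. Writing the covariance with two independent copies of $D$, we get

$$-\operatorname{Cov}(Z^{e_i},\varphi_i)\ge c\,\big(\varphi_i(D_1)-\varphi_i(D_2)\big)\big(Z(D_2)^{e_i}-Z(D_1)^{e_i}\big)\ge c\beta_0e_i .$$

Together with (18), this proves (16), and hence the lemma. ∎

## References

[1] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, 1999.

[2] D. Gesbert, H. Bölcskei, D. A. Gore, and A. J. Paulraj, "Outdoor MIMO wireless channels: models and performance prediction," *IEEE Trans. Commun.*, vol. 50, 2002.

[3] R. R. Müller, "On the asymptotic eigenvalue distribution of concatenated vector-valued fading channels," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

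[4] Z. Zheng, L. Wei, R. Speicher, R. Müller, J. Hämäläinen, and J. Corander, "Outage capacity of Rayleigh product channels: a free probability approach," arXiv:1502.05516.

[5] X. Zhang and S. Song, "Asymptotic mutual information analysis for double-scattering MIMO channels: a new approach by Gaussian tools," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[6] J. Hoydis, R. Couillet, and M. Debbah, "Asymptotic analysis of double-scattering channels," arXiv:1105.1943.

[7] S. Yang and J.-C. Belfiore, "Diversity-multiplexing tradeoff of double scattering MIMO channels," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] J. Tian, "Small-ball asymptotics of Gaussian matrix products: open Fermi shells and the Grassmannian," arXiv:2611.22414.

[9] E. Abbe, S.-L. Huang, and E. Telatar, "Proof of the outage probability conjecture for MISO channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[10] G. Li, J. Yan, and Y. Gu, "On the outage probability conjecture for MIMO channels," arXiv:1711.01782.

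[11] G. Levin and S. Loyka, "From multi-keyholes to measure of correlation and power imbalance in MIMO channels: outage capacity analysis," arXiv:0810.5770.

[12] J. R. Ipsen and M. Kieburg, "Weak commutation relations and eigenvalue statistics for products of rectangular random matrices," *Phys. Rev. E*, vol. 89, 2014.

[13] B. Berndtsson, "Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions," *Math. Ann.*, vol. 312, 1998.

[14] D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, "The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems," *J. Funct. Anal.*, vol. 214, 2004.

[15] A. Borodin, V. Gorin, and E. Strahov, "Product matrix processes as limits of Schur processes," *Int. Math. Res. Not.*, 2020.

[16] J. Baslingker, M. Krishnapur, and M. Madiman, "Log-concavity in one-dimensional Coulomb gases and related ensembles," arXiv:2412.15116.

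[17] R. L. Dykstra and J. E. Hewett, "Positive dependence of the roots of a Wishart matrix," *Ann. Statist.*, vol. 6, 1978.

[18] S. Karlin and Y. Rinott, "Classes of orderings of measures and related correlation inequalities. I," *J. Multivariate Anal.*, vol. 10, 1980.

[19] L. Lovász and S. Vempala, "The geometry of logconcave functions and sampling algorithms," *Random Struct. Algorithms*, vol. 30, 2007.

[20] Yu. Baryshnikov, "GUEs and queues," *Probab. Theory Related Fields*, vol. 119, 2001.

[21] R. Vershynin, "Introduction to the non-asymptotic analysis of random matrices," arXiv:1011.3027.

[22] H. Araki and S. Yamagami, "An inequality for Hilbert–Schmidt norm," *Commun. Math. Phys.*, vol. 81, 1981.

[23] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups*. Cambridge Univ. Press, 2019.
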